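\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\tS}{\tilde S}
\newcommand{\Dfour}{{\mathbf D}_4}
\newcommand{\Esix}{{\mathbf E}_6}

\title{Cox rings and division by a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Hassett--Tschinkel presentations of the Cox rings of the
resolved $\Esix$ and $\Dfour$ cubic surfaces by dividing ternary forms by a
linear form.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many arithmetic questions about a rational surface $X$ become more tractable
on its universal torsors \cite{CTS}, provided one has equations for them.
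Such equations are supplied by a presentation of the ring
$$
\Cox(X)=\bigoplus_{D\in\Pic(X)}\Gamma(X,D).
$$
Hassett and Tschinkel \cite[Theorem 3.8]{HT} proved that, for the minimal
resolution of the cubic surface $xy^2+yw^2+z^3=0$, this ring has ten generators
and the single relation
$$
\tau_\ell\xi_\ell^3\xi_4^2\xi_5+\tau_2^2\xi_2+\tau_1^3\xi_1^2\xi_3=0.
$$
This equation underlies the proof of Manin's conjecture for the surface
\cite{BBD}.

\medskip

The sections and the relation are easy to find. The difficulty is to show that
the sections generate, and we recall how this has been done. The original proof
determines the nef cone, embeds the surface in toric threefolds, and applies a
vanishing theorem on a toric model depending on the degree. Derenthal \cite{De}
bounds the degrees of generators for weak Del Pezzo surfaces recursively, by
contracting negative curves. Artebani and P\'erez Garbayo \cite{AP} bound them
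using Koszul sequences, vanishing theorems and the Hilbert basis of the nef
cone. Hausen, Keicher and Laface \cite{HKL} follow Cox rings through blow-ups
by means of toric ambient modifications and primality tests. Finally, the
surface carries a ${\mathbb G}_m$-action, and Hausen \cite{Ha} reads off its
Cox ring from the structure theory of torus actions of complexity one. This
last derivation is quick once the structure theorem \cite[Theorem 1.3]{HS} is
granted, but the proof of that theorem requires Cox rings of nonseparated orbit
spaces and a lifting of the action to the torsor.

\medskip

The proof given here needs no cones of divisors, higher cohomology,
Riemann--Roch, toric geometry or group actions. It quotes no result on Cox
rings, and it works in every characteristic. We view sections as ternary forms
$f(a,b,c)$ with prescribed vanishing along the exceptional curves of a blow-up
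of the plane. Expand $f(a,b,1)$ in powers of $b$ and $g=a+b^3$, and let $M$ be a
monomial $b^hg^j$ of the expansion with $h+3j$ least. Then $M$ vanishes at least
as much as $f$ along every exceptional curve, and it divides $f$ modulo $a$. So
we may subtract a multiple of $M$, divide by $a$, and conclude by induction on
the degree.

Several ingredients are borrowed. The plane models and the generators are those
of \cite{HT}. Restricting a section to a curve, lifting the restriction and
subtracting is the method of Batyrev and Popov \cite{BP} and of Castravet and
Tevelev \cite{CT}. The expansion in $b$ and $g$ is a first case of MacLane's
expansions in key polynomials. Mondal \cite{Mo} used their global analogues,
together with Puiseux series, to find generators of Cox rings for a large class
of compactifications of ${\mathbb C}^2$. Ottem \cite{Ot} treated the related
case of distinct collinear points, using vanishing and the base point free
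pencil trick. What we add is the observation that on the line $a=0$ the lifting
problem is solved by one monomial, read off from $f$ itself.

\medskip

Section~\ref{sect:general} describes the Cox ring of a blow-up of the plane and
carries out the induction. Section~\ref{sect:e6} constructs the resolution of
the $\Esix$ cubic and proves the theorem. Section~\ref{sect:d4}, which is not
needed for the main result, applies the same argument to the $\Dfour$ cubic of
\cite[\S 4]{HT}.

\section{Generalities on blow-ups of the plane}
\label{sect:general}

Let $k$ be an algebraically closed field. From the theory of surfaces we use
the effect of a point blow-up on the Picard group, intersection numbers and the
canonical class, and the adjunction formula \cite[V.1, V.3]{Hart}. Recall also
that a birational morphism from a smooth projective surface to a normal surface
is the minimal resolution precisely when it contracts no $(-1)$-curve.

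Put $P=k[a,b,c]$ and let $\pi:X\to\bP^2=\mathrm{Proj}\,P$ be a composition of $n$
point blow-ups. The pull-back $L$ of a line and the irreducible exceptional
curves $C_1,\dots,C_n\subset X$ form a basis of $\Pic(X)$. For a nonzero form
$f\in P$, let $v_i(f)\ge 0$ be the multiplicity of $C_i$ in $\pi^*\{f=0\}$, and
set $v_i(0)=\infty$. We write $v=(v_1,\dots,v_n)$ and compare vectors
componentwise. Each $v_i$ is additive on products, and
$v_i(f-f')\ge\min(v_i(f),v_i(f'))$ for forms of equal degree.

Let $d\in\bZ$ and $m\in\bZ^n$. A section of $dL-\sum m_iC_i$ restricts to a
section of ${\mathcal O}(d)$ on the complement of a finite subset of $\bP^2$, so
it is given by a form $f$ of degree $d$. Regularity along $C_i$ means that
$v_i(f)\ge m_i$. Recording $m$ by a Laurent monomial, we get the standard
description
\begin{equation}
\label{eqn:cox}
\Cox(X)=\bigoplus_{d,m}\{f\in P_d: v(f)\ge m\}\,t^{-m}
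\ \subset\ P[t_1^{\pm1},\dots,t_n^{\pm1}].
\end{equation}
The section $t_i$ cuts out $C_i$. For a nonzero form $f$, the section
$$
\tilde f:=f\,t^{-v(f)}
$$
cuts out the strict transform of $\{f=0\}$. The map $f\mapsto\tilde f$ is
multiplicative.

\begin{prop}
\label{prop:division}
Let $g$ be a nonzero form, and let $\psi$ be the homomorphism from a polynomial
ring in $n+4$ variables to $\Cox(X)$ which sends the variables to
$t_1,\dots,t_n,\tilde a,\tilde b,\tilde c,\tilde g$.
\begin{enumerate}
\item Any irreducible polynomial in $\ker\psi$ generates $\ker\psi$.
\item Suppose that for each nonzero form $f$ there is a monomial $M$ in
$a,b,c,g$ such that
\begin{equation}
\label{eqn:M}
v(M)\ge v(f)\quad\text{and}\quad M\text{ divides }f\text{ modulo }a.
\end{equation}
Then $\psi$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
The image $R$ of $\psi$ contains $a=\tilde a\,t^{v(a)}$, and likewise $b$ and
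$c$. Thus $P[t]\subset R\subset P[t^{\pm1}]$, and $R$ is a domain of dimension
$n+3$. Hence $\ker\psi$ is a prime ideal of height one, which gives (1).

For (2), we show that $ft^{-m}\in R$ whenever $f\in P_d$ and $v(f)\ge m$, by
induction on $d$. This is trivial if $f=0$, in particular if $d<0$. Otherwise
choose $M$ as in \eqref{eqn:M} and write
$$
f=rM+af',
$$
where $r$ and $f'$ are forms, possibly zero, with $rM\in P_d$ and
$f'\in P_{d-1}$. Since $v(f)\ge m$ and $v(rM)\ge v(M)\ge m$, we have
$v(f')\ge m-v(a)$. Now
$$
ft^{-m}=r\,\tilde M\,t^{v(M)-m}+\tilde a\cdot f't^{-(m-v(a))}.
$$
The first summand lies in $R$, because $\tilde M$ is a monomial in
$\tilde a,\tilde b,\tilde c,\tilde g$. The second lies in $R$ by induction.
\end{proof}

Let $s,u$ be local parameters at a point $q\in\bP^2$. To {\em blow up $q$ along
$\{u=0\}$} a given number of times is to blow up $q$, and then repeatedly the
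point over $q$ on the strict transform of $\{u=0\}$.

\begin{lem}
\label{lem:chain}
Blow up $q$ along $\{u=0\}$ a total of $n$ times, and number the exceptional
curves in order of appearance.
\begin{enumerate}
\item The strict transform of $\{u=0\}$ has one point over $q$. There $s$ and
$u/s^n$ are local parameters, and the only exceptional curve through this point
is $C_n=\{s=0\}$.
\item The curves $C_1,\dots,C_n$ form a chain with self-intersections
$-2,\dots,-2,-1$, and the relative canonical divisor is $\sum iC_i$.
\item A nonzero polynomial $\sum \gamma_{hj}s^hu^j$, with $\gamma_{hj}\in k$,
vanishes along $C_i$ to order $\min\{h+ij:\gamma_{hj}\ne0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each blow-up divides the second parameter by $s$, which gives (1) by induction.
Thus each center after the first lies on the latest exceptional curve and on no
other, which gives (2). After $i$ steps put $u'=u/s^i$. The monomials
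$s^hu^j=s^{h+ij}(u')^j$ remain distinct, and $u'$ is nonconstant on the curve
$\{s=0\}$. This gives (3), since later blow-ups do not change the order along
this curve.
\end{proof}

\section{The $\Esix$ cubic surface}
\label{sect:e6}

Consider
$$
S=\{(w,x,y,z): xy^2+yw^2+z^3=0\}\subset\bP^3.
$$
The partial derivatives in $x$ and $y$ show that $(0,1,0,0)$ is its only
singular point, so $S$ is normal. Put
$$
g=ac^2+b^3,\qquad q=(0,0,1)\in\bP^2.
$$
In the chart $c=1$ we have $a=g-b^3$, so $k[a,b]=k[b,g]$ and $b,g$ are local
parameters at $q$. Let $\tS$ be obtained by blowing up $q$ six times along
$\{g=0\}$. By Lemma~\ref{lem:chain}(3),
\begin{equation}
\label{eqn:values}
\begin{array}{ll}
v(a)=(1,2,3,3,3,3), \quad & v(b)=(1,1,1,1,1,1),\\
v(c)=(0,0,0,0,0,0), & v(g)=(1,2,3,4,5,6).
\end{array}
\end{equation}
The strict transform $C_0$ of $\{a=0\}$ has class $L-\sum v_i(a)C_i$. Hence
$C_0\cdot C_3=1$, the other $C_i$ are disjoint from $C_0$, and $C_0^2=-2$. The
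$(-2)$-curves $C_0,\dots,C_5$ therefore form the Dynkin diagram $\Esix$, and the
$(-1)$-curve $C_6$ is attached at the end of a long arm:
$$
\begin{array}{ccccccccccc}
C_1&-&C_2&-&C_3&-&C_4&-&C_5&-&C_6\\
&&&&|&&&&&&\\
&&&&C_0&&&&&&
\end{array}
$$

\begin{prop}
\label{prop:resolution}
The cubics
$$
(w,x,y,z)=(a^2c,\,-g,\,a^3,\,a^2b)
$$
define a morphism $\phi:\tS\to S$, which is the minimal resolution. It contracts
$C_0,\dots,C_5$ and maps $C_6$ onto the line $y=z=0$.
\end{prop}

\begin{proof}
Since $2v(a)\ge v(g)$, the four cubics define sections of
$-K_{\tS}=3L-\sum iC_i$. The curves $a=0$ and $g=0$ meet only at $q$, so a
common zero of the sections must lie over $q$. The section $x=-\tilde g$
vanishes at just one point over $q$. At that point $b$ and $u'=g/b^6$ are local
parameters, $\sum iC_i$ is cut out by $b^6$, and $w$ is represented by the unit
$$
a^2/b^6=(b^3u'-1)^2.
$$
So $\phi$ is a morphism to $\bP^3$ with $\phi^*{\mathcal O}(1)=-K_{\tS}$.

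The cubics satisfy the equation of $S$. They identify $\{a\ne0\}$ with
$S\cap\{y\neq0\}$, the inverse being $(a,b,c)=(y,z,w)$. Thus $\phi$ is
birational onto $S$. A curve $C$ is contracted exactly when $K_{\tS}\cdot C=0$,
so no $(-1)$-curve is contracted and the resolution is minimal. The
$(-2)$-curves $C_0,\dots,C_5$ are contracted, and $C_6$ maps onto a curve in
$S\cap\{y=0\}=\{y=z=0\}$.
\end{proof}

We now pass to the notation of \cite{HT}. Rename the curves and their sections
by
\begin{align*}
(F_1,F_2,F_3,\ell,F_4,F_5,F_6)&=(C_1,C_0,C_2,C_6,C_5,C_4,C_3),\\
(\xi_1,\xi_2,\xi_3,\xi_\ell,\xi_4,\xi_5,\xi_6)&=(t_1,\tilde a,t_2,t_6,t_5,t_4,t_3),
\end{align*}
and put $\tau_1=\tilde b$, $\tau_2=\tilde c$, $\tau_\ell=-\tilde g$. Then
\eqref{eqn:values} reads
\begin{equation}
\label{eqn:forms}
\begin{array}{ll}
a=\xi_1\xi_2\xi_3^2\xi_\ell^3\xi_4^3\xi_5^3\xi_6^3,\quad &
b=\tau_1\xi_1\xi_3\xi_\ell\xi_4\xi_5\xi_6,\\[2pt]
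c=\tau_2, &
g=-\tau_\ell\xi_1\xi_3^2\xi_\ell^6\xi_4^5\xi_5^4\xi_6^3.
\end{array}
\end{equation}
In the basis $F_1,F_2,F_3,\ell,F_4,F_5,F_6$ of $\Pic(\tS)$, the degrees of
$\tau_1,\tau_2,\tau_\ell$ are therefore
\begin{gather*}
\alpha(1)=(0,1,1,2,2,2,2),\qquad \alpha(2)=(1,1,2,3,3,3,3),\\
\alpha(\ell)=(2,3,4,3,4,5,6).
\end{gather*}
The anticanonical sections of Proposition~\ref{prop:resolution} become
$$
y=\xi^{\alpha(\ell)},\quad w=\xi^{\alpha(\ell)-\alpha(2)}\tau_2,\quad
z=\xi^{\alpha(\ell)-\alpha(1)}\tau_1,\quad x=\tau_\ell.
$$
These are the equations that fix $\tau_1,\tau_2,\tau_\ell$ in \cite[\S3]{HT}, so
the ten sections are the ones used there.

\begin{theo}[Hassett--Tschinkel]
\label{theo:main}
These sections induce an isomorphism of $\Pic(\tS)$-graded $k$-algebras
$$
k[\xi_1,\dots,\xi_6,\xi_\ell,\tau_1,\tau_2,\tau_\ell]/
\langle\tau_\ell\xi_\ell^3\xi_4^2\xi_5+\tau_2^2\xi_2+\tau_1^3\xi_1^2\xi_3\rangle
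\ \longrightarrow\ \Cox(\tS).
$$
\end{theo}

\begin{proof}
Substituting \eqref{eqn:forms} in $-g+ac^2+b^3=0$ and cancelling
$\xi_1\xi_3^2\xi_\ell^3\xi_4^3\xi_5^3\xi_6^3$ gives the stated relation. It is
irreducible, being linear in $\tau_\ell$ with coprime coefficients. So the map
is well defined, and it is injective by Proposition~\ref{prop:division}(1).

For surjectivity we verify \eqref{eqn:M}. Given a nonzero form $f$, write
$$
f(a,b,1)=\sum\gamma_{hj}\,b^h(a+b^3)^j,\qquad \gamma_{hj}\in k.
$$
Among the pairs with $\gamma_{hj}\ne0$, let $(h_0,j_0)$ minimize $h+3j$, and put
$M=b^{h_0}g^{j_0}$. By Lemma~\ref{lem:chain}(3),
$$
v_i(f)\le h_0+ij_0=v_i(M),\qquad i=1,\dots,6.
$$
Moreover, $f(0,b,1)=\sum\gamma_{hj}b^{h+3j}$ is divisible by $b^{h_0+3j_0}$.
Hence the binary form $f(0,b,c)$ is divisible by $b^{h_0+3j_0}=M(0,b,c)$, that
is, $M$ divides $f$ modulo $a$. Proposition~\ref{prop:division}(2) completes
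the proof.
\end{proof}

\section{The $\Dfour$ cubic surface}
\label{sect:d4}

Now let
$$
S=\{(x_1,x_2,x_3,w): w(x_1+x_2+x_3)^2=x_1x_2x_3\}\subset\bP^3.
$$
Its only singular point is $(0,0,0,1)$, so it is normal. Take coordinates
$u_1,u_2,u_3$ on $\bP^2$ and put $a=u_1+u_2+u_3$. The points $q_i=\{a=u_i=0\}$
are distinct. For $j\ne i$, the functions $s=a/u_j$ and $u=u_i/u_j$ are affine
coordinates centered at $q_i$.

Let $\tS$ be obtained by blowing up each $q_i$ twice along $\{u_i=0\}$. Denote
the first and second exceptional curves over $q_i$ by $E_i$ and $m_i$, and the
corresponding variables in \eqref{eqn:cox} by $\eta_i$ and $\mu_i$. Put
$\eta_0=\tilde a$ and $\lambda_i=\tilde u_i$. Lemma~\ref{lem:chain}(3) gives
\begin{equation}
\label{eqn:d4}
a=\eta_0\eta_1\eta_2\eta_3\mu_1\mu_2\mu_3,\qquad u_i=\lambda_i\eta_i\mu_i^2.
\end{equation}

\begin{prop}
The cubics $x_i=u_ia^2$ and $w=u_1u_2u_3$ define the minimal resolution
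$\tS\to S$.
\end{prop}

\begin{proof}
By \eqref{eqn:d4} they define sections of $-K_{\tS}=3L-\sum(E_i+2m_i)$. In the
plane their only common zeros are the $q_i$. Over $q_i$, the section
$w=\lambda_1\lambda_2\lambda_3$ vanishes only on the strict transform of
$\{u_i=0\}$. At that point $x_j$, for $j\neq i$, is represented by $s^2/s^2=1$.
So the sections define a morphism to $S$, which is birational with inverse
$u_i=x_i$. Being given by anticanonical sections, it contracts no $(-1)$-curve.
\end{proof}

\begin{theo}[Hassett--Tschinkel]
The ring $\Cox(\tS)$ is generated by $\eta_0$ and the $\eta_i,\mu_i,\lambda_i$,
$i=1,2,3$, subject to the single relation
$$
\lambda_1\eta_1\mu_1^2+\lambda_2\eta_2\mu_2^2+\lambda_3\eta_3\mu_3^2
=\eta_0\eta_1\eta_2\eta_3\mu_1\mu_2\mu_3.
$$
\end{theo}

\begin{proof}
Apply Proposition~\ref{prop:division} with $(b,c,g)=(u_1,u_2,u_3)$. The relation
holds by \eqref{eqn:d4}. It is irreducible, being linear in $\eta_0$ with
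coprime coefficients.

Let $f$ be a nonzero form with multiplicity $n_i$ at $q_i$, and put
$M=u_1^{n_1}u_2^{n_2}u_3^{n_3}$. By Lemma~\ref{lem:chain}(3), $f$ has order
$n_i$ along $E_i$ and at most $2n_i$ along $m_i$, while $M$ has orders $n_i$ and
$2n_i$. The restriction of $f$ to the line $a=0$ vanishes to order at least
$n_i$ at each $q_i$, so it is divisible by the restriction of $M$. This is
\eqref{eqn:M}.
\end{proof}

\end{document}
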